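\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\SD}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\CPI}{C_{\mathrm{PI}}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\|#1\|_{op}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Necessary and Sufficient Conditions for\\ Multivariate Stein Factors}
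\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which distributions on $\R^d$ with a Lipschitz score admit uniform Stein factor bounds for the Langevin Stein operator. Such bounds hold for bounded Lipschitz test functions if and only if the target satisfies a Poincar\'e inequality, and for all Lipschitz test functions if and only if it satisfies a log-Sobolev inequality. The bounds are dimension-free and need no convexity, dissipativity, or further smoothness. The same two conditions are necessary and sufficient for the Stein discrepancy $\SD$ of Gorham and Mackey to control weak and Wasserstein convergence, and the control is then of order $\SD\log(1/\SD)$. For every target in dimension $d\ge2$, this order is optimal up to a factor $\log\log(1/\SD)$. We also find the exact order of control for a Mat\'ern kernel Stein discrepancy. The proofs replace the generator solution of the Stein equation by a flow obtained from isoperimetry and regularized by the Langevin diffusion.
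\end{abstract}

\section{Introduction}

Stein's method \cite{Stein72} compares an approximation $Q$ with a target $P$ in a metric of the form $d_{\mathcal H}(Q,P)=\sup_{h\in\mathcal H}|\E_Q h-\E_P h|$. For a target on $\R^d$ with density $p$ and \emph{score} $b=\nabla\log p$, the method has three ingredients.
\begin{enumerate}
\item The \emph{Langevin Stein operator} turns vector fields $g:\R^d\to\R^d$ into functions with mean zero under $P$:
\[
\T g=\dv g+\ip{b}{g}=p^{-1}\dv(pg).
\]
\item For each $h\in\mathcal H$, one needs a solution of the \emph{Stein equation}
\begin{equation}\label{eq:stein}
\T g_h=h-\E_Ph
\end{equation}
whose low-order derivatives obey bounds, called \emph{Stein factors}, that are uniform in $h$.
\item The metric is then controlled by a \emph{Stein discrepancy}
\begin{equation}\label{eq:sd}
\SD(Q)=\sup_{g\in\G}|\E_Q\T g|,
\end{equation}
where $\G$ is a ball of smooth fields. Gorham and Mackey \cite{GM15} showed how to compute $\SD(Q)$ for a discrete $Q$, up to a constant factor, from the scores at its atoms.
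\end{enumerate}

The second ingredient is well understood on the line \cite{CGS11,CS11} and for Gaussian targets \cite{Barbour90,Gotze91,GMS18}. Mackey and Gorham \cite{MG16} supplied it for strongly concave $\log p$ with bounded third and fourth derivatives, and bounded the Wasserstein distance by a quantity of order $\SD^{1/3}$. Gorham, Duncan, Vollmer, and Mackey \cite{GDVM19} replaced strong concavity by uniform Wasserstein decay of a diffusion. With three bounded derivatives of $b$, they improved the order to $\SD\log(1/\SD)$. Related bounds appear in \cite{FSX19,EMS18}, and kernel Stein discrepancies are treated in \cite{GM17,BSGM24,KBGM}. These results rest on sufficient conditions of contraction or dissipativity type. Under a Poincar\'e inequality alone, solutions are known to obey $L^2(P)$ bounds \cite{CFP19,MRRS23}, but such bounds say nothing about a discrete $Q$.

Two basic questions have thus remained. For which targets do Stein factors exist, so that a small Stein discrepancy certifies a good sample? And is the certificate linear, as it is for the classical univariate targets? We answer both for all targets with a Lipschitz score. Theorem~\ref{thm:factors} gives an exact criterion for \eqref{eq:stein} to have a bounded solution and, whenever the criterion holds, dimension-free Stein factors. Theorem~\ref{thm:char} deduces that $\SD$ controls weak convergence exactly under a Poincar\'e inequality and Wasserstein convergence exactly under a log-Sobolev inequality. The first case includes every log-concave target with a Lipschitz score. Theorem~\ref{thm:log} shows that linear control fails for every target once $d\ge2$. Theorem~\ref{thm:ksd} gives the exact order of control for a kernel Stein discrepancy.

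The multivariate Stein factors in the works above come from the gradient solution $g_h=\nabla u_h$ of the generator method, which depends on the long-time behavior of a diffusion from every starting point. We use instead the fact that \eqref{eq:stein} is underdetermined for $d\ge 2$. A bounded weak solution is a flow with prescribed sources, and it exists as soon as no cut obstructs it. Short-time estimates for the diffusion then suffice to make the flow smooth without changing its sources.

\medskip\noindent\textbf{Notation and terminology}\quad
We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\op{\cdot}$ for the operator norm. For a scalar, vector, or matrix valued function $F$, let
\begin{gather*}
M_0(F)=\sup_x|F(x)|,\qquad M_1(F)=\sup_{x,\,v\ne0}\frac{|F(x+v)-F(x)|}{|v|},\\
M_1^*(F)=\sup_{x,\,v\neq0}\frac{|F(x+v)-2F(x)+F(x-v)|}{|v|}.
\end{gather*}
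The last quantity is the Zygmund seminorm. The classes $\W=\{h:M_1(h)\le1\}$ and $\BL=\{h\in\W:M_0(h)\le1\}$ define the Wasserstein distance $d_\W$ and the bounded Lipschitz metric $d_\BL$, which metrizes weak convergence. We put $\bar h=h-\E_Ph$. The letters $C,c$ denote positive constants, which are universal unless we say otherwise.

\emph{Throughout, $p$ is positive and $b=\nabla\log p$ is $L$-Lipschitz for some $L>0$.} We fix $K\in[0,L]$ with $\ip{b(x)-b(y)}{x-y}\le K|x-y|^2$ for all $x,y$; for log-concave $P$ we take $K=0$. For a smooth cutoff $0\le\zeta\le1$, integration by parts gives $\E_P[\zeta^2|b|^2]\le dL+2M_1(\zeta)\E_P[\zeta^2|b|^2]^{1/2}$. Hence $\E_P|b|^2\le dL$, and $\E_P\T g=0$ for each bounded Lipschitz $g$. We only consider $Q$ with $\E_Q|b|<\infty$, and in \eqref{eq:sd} we take
\[
\G=\{g\in C^1(\R^d;\R^d): M_0(g)\le1,\ M_0(\nabla g)\le\sqrt L,\ M_1(\nabla g)\le L\}.
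\]
The resulting $\SD$ agrees with the classical Stein discrepancy of \cite{GM15} up to factors depending only on $d$ and $L$.

\section{Stein factors for distributions with Lipschitz scores}

For a $P$-integrable function $h$, define
\[
\kappa(h)=\sup\{\E_P[\bar hf]: f\in C_c^\infty(\R^d),\ \E_P|\nabla f|\le1\}
\qquad\text{and}\qquad B(h)=\kappa(h)+\frac{M_1(h)}{L}.
\]
Our main result, proved in Section~\ref{sec:factors}, says that $\kappa(h)$ is the only obstruction to Stein factor bounds.

\begin{theorem}[Stein factors for Lipschitz scores]\label{thm:factors}
Let $h$ be Lipschitz and $P$-integrable. Every $C^1$ solution $g$ of \eqref{eq:stein} has $M_0(g)\ge\kappa(h)$. Conversely, if $\kappa(h)<\infty$, then \eqref{eq:stein} has a $C^1$ solution $g_h$ with
\[
M_0(g_h)\le4B(h),\qquad M_0(\nabla g_h)\le C\sqrt L\,B(h),\qquad M_1^*(\nabla g_h)\le CL\,B(h).
\]
If, in addition, $\nabla h$ is Lipschitz and $\nabla b$ is $L_3$-Lipschitz in operator norm, then
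\[
M_1(\nabla g_h)\le C\Big(L+\frac{L_3}{\sqrt L}\Big)B(h)+\frac{C}{\sqrt L}M_1(\nabla h).
\]
\end{theorem}

The uniform Stein factors for our two classes of test functions are therefore governed by
\[
\alpha_\BL=\sup_{h\in\BL}B(h)\qquad\text{and}\qquad\alpha_\W=\sup_{h\in\W}B(h),
\]
where the second is defined when $P$ has a finite mean. To estimate them, let $\CPI,\CLS\in(0,\infty]$ be the best constants in the \emph{Poincar\'e} and \emph{log-Sobolev} inequalities
\[
\Var_Pf\le\CPI\,\E_P|\nabla f|^2,\qquad \Ent_P(f^2)\le2\CLS\,\E_P|\nabla f|^2,\qquad f\in C_c^\infty(\R^d).
\]
Either inequality implies that $P$ has moments of all orders. We refer to \cite{BGL14} for this and other standard facts about the two inequalities.

\begin{lemma}[Isoperimetric bounds]\label{lem:iso}
Whenever the right-hand sides are finite,
\[
\alpha_\BL\le C\sqrt{\CPI}\,\big(1+\sqrt{K\CPI}\big)+\frac1L
\qquad\text{and}\qquad
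\alpha_\W\le C\,\CLS\big(1+\sqrt{K\CLS}\big)+\frac1L .
\]
\end{lemma}

\begin{proof}
Let $D$ be a set with smooth compact boundary and $a=P(D)\in(0,1/2]$, and let $P^+(D)=\int_{\partial D}p$. The Buser-type inequalities of Ledoux and Bakry--Ledoux \cite{Ledoux94,BL96,Ledoux04} state that
\[
P^+(D)\ge\frac{c\,a}{\sqrt{\CPI}\,(1+\sqrt{K\CPI})}
\qquad\text{and}\qquad
P^+(D)\ge\frac{c\,a\sqrt{\log(1/a)}}{\sqrt{\CLS}\,(1+\sqrt{K\CLS})}
\]
when $\log p$ is smooth with $\nabla^2\log p\preceq KI$. They extend to our setting because Gaussian mollification of $\log p$ preserves $K$ and changes $p$ by a factor tending uniformly to one.

Clearly $|\E_P[\bar h1_D]|\le2aM_0(h)$. Herbst's bound $\E_Pe^{t\bar h}\le e^{\CLS t^2M_1(h)^2/2}$ and Jensen's inequality also give $|\E_P[\bar h1_D]|\le aM_1(h)\sqrt{2\CLS\log(1/a)}$. So, for $h$ in $\BL$ or $\W$, we have $|\E_P[\bar h1_D]|\le\gamma P^+(D)$, where $\gamma$ is the first term of the corresponding bound in the lemma. Both sides are unchanged when $D$ is replaced by its complement, so the restriction $a\le1/2$ can be dropped. For $f\in C_c^\infty(\R^d)$, Sard's theorem and the coarea formula now yield
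\[
\E_P[\bar hf]=\int_\R\E_P[\bar h1_{\{f>s\}}]\,ds\le\gamma\int_\R P^+(\{f>s\})\,ds=\gamma\,\E_P|\nabla f|.\qedhere
\]
\end{proof}

The solution $g_h$ need not be a multiple of an element of $\G$, since its gradient is only in the Zygmund class. The next lemma shows that this costs one logarithm. Put
\[
\Lambda(s)=s\log\big(ed\,(1+\sqrt L/s)\big)\quad\text{for }s>0,\qquad\Lambda(0)=0.
\]

\begin{lemma}[Smoothing inequality]\label{lem:smooth}
If $h$ is Lipschitz and $P$-integrable with $\kappa(h)<\infty$, then $|\E_Qh-\E_Ph|\le CB(h)\Lambda(\SD(Q))$ for every $Q$.
\end{lemma}

\begin{proof}
The change of variables $x\mapsto\sqrt Lx$ multiplies $B(h)$ by $\sqrt L$ and divides $\SD$ by $\sqrt L$. We may thus assume $L=1$ and, by homogeneity, $B(h)=1$. Let $g=g_h$, so that $\bar h=\T g$ is $Q$-integrable. For $\eps\in(0,1]$ and a standard normal vector $G$, set $g_\eps(x)=\E g(x+\eps G)$. Then $M_0(g_\eps)+M_0(\nabla g_\eps)\le C$.

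We first bound the second derivative of $g_\eps$. The modulus $\omega(r)=\sup_{x,|v|=r}|\nabla g(x+v)-\nabla g(x)|$ is at most $C$, and the Zygmund bound gives $2\omega(r)\le\omega(2r)+Cr$. By iteration, $\omega(r)\le Cr\log(e+1/r)$. For a unit vector $v$, the variable $\xi=\ip Gv$ is independent of $G-\xi v$, so
\[
\partial_v\nabla g_\eps(x)=\eps^{-1}\E\big[\xi\big(\nabla g(x+\eps G)-\nabla g(x+\eps G-\eps\xi v)\big)\big].
\]
It follows that
\begin{equation}\label{eq:loghess}
M_1(\nabla g_\eps)\le\eps^{-1}\E[|\xi|\,\omega(\eps|\xi|)]\le C\log(e/\eps).
\end{equation}

Next, $|g-g_\eps|\le C\eps\sqrt d$. The symmetry of $G$ and the Zygmund bound give $|\nabla g-\nabla g_\eps|\le C\eps\sqrt d$ as well. Therefore $|\T(g-g_\eps)|\le C\eps(d+\sqrt d\,|b|)$. To control $\E_Q|b|$, define
\[
\tilde b(x)=\E b(x+G)\qquad\text{and}\qquad g^*=\tilde b\,\big/\sqrt{1+|\tilde b|^2}.
\]
We have $|\tilde b-b|\le\sqrt d$, $\op{\nabla\tilde b}\le1$, and $\op{\partial_v\nabla\tilde b}\le1$ for unit $v$. The chain rule gives $\op{\nabla g^*}\le1$ and $\op{\partial_v\nabla g^*}\le C$, so $g^*/(C\sqrt d)\in\G$. Moreover,
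\[
\T g^*\ge-d+\ip{\tilde b}{g^*}-\sqrt d\ge|\tilde b|-1-d-\sqrt d\ge|b|-4d.
\]
Combining these estimates, we obtain
\begin{equation}\label{eq:master}
|\E_Q\bar h|\le|\E_Q\T g_\eps|+C\eps\sqrt d\,\big(d+|\E_Q\T g^*|\big).
\end{equation}
With $s=\SD(Q)$, the right side is at most $Cs\log(e/\eps)+C\eps d^{3/2}(1+s)$. Choose $\eps=d^{-3/2}s/(1+s)$, or let $\eps\to0$ if $s=0$.
\end{proof}

The two lemmas give sufficient conditions for $\SD$ to detect non-convergence. We show in Section~\ref{sec:char} that the conditions are also necessary, even for detection with no rate.

\begin{theorem}[Characterization of convergence control]\label{thm:char}
The following are equivalent.
\begin{itemize}
\item[\rm(A1)] $P$ satisfies a Poincar\'e inequality.
\item[\rm(A2)] Uniform Stein factors exist for $\BL$, that is, $\alpha_\BL<\infty$.
\item[\rm(A3)] For every sequence $(Q_n)$, $\SD(Q_n)\to0$ implies that $Q_n$ converges weakly to $P$.
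\end{itemize}
If $P$ has a finite mean, the following are also equivalent.
\begin{itemize}
\item[\rm(B1)] $P$ satisfies a log-Sobolev inequality.
\item[\rm(B2)] Uniform Stein factors exist for $\W$, that is, $\alpha_\W<\infty$.
\item[\rm(B3)] For every sequence $(Q_n)$, $\SD(Q_n)\to0$ implies $d_\W(Q_n,P)\to0$.
\item[\rm(B4)] $\liminf_{|x|\to\infty}|b(x)|/|x|>0$.
\end{itemize}
In the two cases, respectively, every $Q$ satisfies
\begin{equation}\label{eq:control}
d_\BL(Q,P)\le C\alpha_\BL\,\Lambda(\SD(Q))\qquad\text{and}\qquad d_\W(Q,P)\le C\alpha_\W\,\Lambda(\SD(Q)).
\end{equation}
\end{theorem}

The functions $\T g$, $g\in\G$, are equicontinuous on compact sets and dominated by $\sqrt{dL}+|b|$. Consequently,
\begin{equation}\label{eq:cont}
\SD(Q_n)\to\SD(Q)\quad\text{whenever $Q_n\to Q$ weakly and }\E_{Q_n}|b|\to\E_Q|b|.
\end{equation}
Under (B1), therefore, $\SD(Q_n)\to0$ is equivalent to $d_\W(Q_n,P)\to0$.

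\begin{remark}[Log-concave targets]\label{rem:lc}
Every log-concave distribution satisfies a Poincar\'e inequality \cite{Bobkov99}, so (A1)--(A3) hold for all log-concave targets with a Lipschitz score. Recent preprints, which are not used in any of our proofs, make the constants explicit. The solution of the Kannan--Lov\'asz--Simonovits conjecture (see \cite[Thm.~1.1]{BK26} and the concurrent work cited there) gives $\CPI\le25\op{\Cov P}$, whence
\[
\alpha_\BL\le C\op{\Cov P}^{1/2}+1/L.
\]
If all centered one-dimensional marginals of a log-concave $P$ are subgaussian with variance proxy $\tau^2$, then $\CLS\le C\tau^2$ by \cite{OpenAI26}, whence $\alpha_\W\le C\tau^2+1/L$.
\end{remark}

We turn to the logarithm in \eqref{eq:control}. For Gaussian $P$ and $d\ge2$, Rai\v c \cite{Raic04} found a Lipschitz $h$ whose generator solution has $M_1(\nabla g_h)=\infty$. That example concerns one solution among many, so it does not exclude a linear bound. The next result, proved in Section~\ref{sec:log}, does.

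\begin{theorem}[Failure of linear control]\label{thm:log}
Let $d\ge2$. For every target $P$ there is $c_1>0$ such that, for all small $s>0$, the empirical measure $Q$ of some finite sample satisfies
\[
\SD(Q)\le s\qquad\text{and}\qquad d_\W(Q,P)\ge d_\BL(Q,P)\ge c_1\,s\,\frac{\log(1/s)}{\log\log(1/s)}.
\]
\end{theorem}

In particular, for merely Lipschitz $h$, no choice of solutions allows $M_1^*$ to be replaced by $M_1$ in Theorem~\ref{thm:factors}. A factor $\log\log(1/s)$ separates Theorem~\ref{thm:log} from \eqref{eq:control}, and we do not close this gap.

The loss is caused by the form of \eqref{eq:sd}: the scores at the sample points do determine the Wasserstein distance up to a constant factor. Define
\[
\mathcal D(Q)=\sup_g\int\inf_{y\in\R^d}\big\{\dv g(y)+\ip{b(x)}{g(y)}+2L|x-y|\big\}\,dQ(x),
\]
where $g$ ranges over $C^1$ fields with $M_0(g)\le1$ and $M_0(\nabla g)<\infty$. This concave maximization uses $b$ only on the support of $Q$. It is infinite-dimensional, and we do not study its numerical solution.

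\begin{corollary}[A discrepancy equivalent to the Wasserstein distance]\label{cor:D}
If $P$ satisfies a log-Sobolev inequality, then $d_\W(Q,P)/(4\alpha_\W)\le\mathcal D(Q)\le3L\,d_\W(Q,P)$ for every $Q$.
\end{corollary}

\begin{proof}
The expression in braces lies between $\T g(y)+L|x-y|$ and $\T g(y)+3L|x-y|$. Integrating the second quantity against an optimal coupling of $Q$ and $P$ gives the upper bound. For $h\in\W$, the field $g=g_h/(4\alpha_\W)$ is admissible, and $\T g=\bar h/(4\alpha_\W)$ is $L$-Lipschitz because $\alpha_\W\ge1/L$. The infimum is then at least $\T g(x)$, which gives the lower bound.
\end{proof}

Our last result concerns kernel Stein discrepancies, which have a closed form. Fix an integer $m\ge3$ with $m>1+d/2$, and let $\Phi_m(x-y)$ be the Mat\'ern kernel that reproduces the Sobolev space $H^m(\R^d)$. The kernel
\[
k(x,y)=w(x)\Phi_m(x-y)w(y),\qquad w(x)=(1+|x|^2)^{(d+1)/4},
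\]
does not depend on $P$. For $Q$ with $\E_Q[w(1+|b|)]<\infty$, its Stein discrepancy is
\[
\SD_k(Q)=\sup\{|\E_Q\T g|:\|g/w\|_{H^m}\le1\}.
\]
When $Q$ is discrete, $\SD_k(Q)^2$ is an explicit double sum over the atoms \cite{GM17}. Kanagawa et al.\ \cite{KBGM} obtained polynomial Wasserstein bounds for related weighted Mat\'ern kernels under dissipativity and further assumptions. In Section~\ref{sec:ksd} we find the exact exponent for $k$.

\begin{theorem}[Exact order for a kernel Stein discrepancy]\label{thm:ksd}
If $P$ satisfies a Poincar\'e inequality, there are $c_1,c_2>0$, depending on $P$ and $m$, such that
\[
c_1s^{1/(m-1)}\le\sup\{d_\BL(Q,P):\SD_k(Q)\le s\}\le c_2s^{1/(m-1)}\qquad\text{for all }s\in(0,1].
\]
If $P$ satisfies a log-Sobolev inequality, the same holds with $d_\W$ in place of $d_\BL$.
\end{theorem}

\subsection{Example application to Bayesian logistic regression}

Given labels $y_l\in\{0,1\}$, covariates $v_l\in\R^d$, and a prior density $\pi$, consider the posterior
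\[
p(\beta)\propto\pi(\beta)\prod_{l=1}^n\frac{e^{y_l\ip\beta{v_l}}}{1+e^{\ip\beta{v_l}}}.
\]
The Hessian of the log likelihood lies between $-\Gamma$ and $0$, where $\Gamma=\frac14\sum_lv_lv_l^\top$.

For the prior $N(0,\sigma^2I)$ studied in \cite{MG16}, we have $K=0$, $L=\sigma^{-2}+\op\Gamma$, and $\CLS\le\sigma^2$ by the Bakry--\'Emery criterion. For every $h\in\W$, the three factors of Theorem~\ref{thm:factors} are then at most $C\sigma^2$, $C\sigma^2\sqrt L$, and $C\sigma^2L$. For bounded covariates these grow like $1$, $\sqrt n$, and $n$. The factors in \cite{MG16}, which require three derivatives of $h$ and give a Lipschitz third bound, grow like $1$, $n$, and $n^2$.

Now take independent logistic priors, $\pi(\beta)\propto\prod_j\cosh^{-2}(\beta_j/(2\sigma))$. Again $K=0$, with $L=1/(2\sigma^2)+\op\Gamma$, but the score is bounded. By Theorem~\ref{thm:char}, $\SD$ does not control the Wasserstein distance, so the Langevin diffusion cannot have the Wasserstein decay assumed in \cite{GDVM19}. Kernel Stein discrepancies whose kernels vanish at infinity even fail to control weak convergence for bounded scores \cite{GM17}. Nevertheless, by Remark~\ref{rem:lc} and Theorem~\ref{thm:ksd}, $\SD$ controls $d_\BL$ at a nearly linear rate, and $\SD_k$ controls it with exponent $1/(m-1)$.

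\section{Proof of Theorem~\ref{thm:factors}}\label{sec:factors}

The statement is invariant under the change of variables $x\mapsto\sqrt Lx$, with $g$ replaced by $\sqrt Lg(\cdot/\sqrt L)$. We therefore assume $L=1$ in this section. Let $(Z_{t,x})_{t\ge0}$ be the overdamped Langevin diffusion
\[
dZ_{t,x}=b(Z_{t,x})\,dt+\sqrt2\,dW_t,\qquad Z_{0,x}=x.
\]
Its generator is $\A f=\Delta f+\ip b{\nabla f}=\T\nabla f$, and its semigroup $P_tf(x)=\E f(Z_{t,x})$ is symmetric in $L^2(P)$. Both act on vector fields coordinatewise. The proof uses three lemmas, none of which involves the rate of convergence to equilibrium.

\subsection{Short-time smoothing by the Langevin diffusion}

\begin{lemma}[Semigroup bounds]\label{lem:semigroup}
Let $F:\R^d\to\R^d$ be bounded and Borel, let $t>0$, and put $\tau=\min(t,1)$. Then $P_tF\in C^1$ and, for all $x,v\in\R^d$,
\begin{align}
M_0(\nabla P_tF)&\le C\tau^{-1/2}M_0(F),\label{eq:s1}\\
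M_1(\nabla P_tF)&\le C\tau^{-1}M_0(F),\label{eq:s2}\\
|\nabla P_tF(x+v)-2\nabla P_tF(x)+\nabla P_tF(x-v)|&\le C|v|^{3/2}\tau^{-5/4}M_0(F).\label{eq:s3}
\end{align}
If $F$ is Lipschitz and $t\le1$, then also
\begin{equation}\label{eq:s4}
M_1(\nabla P_tF)\le Ct^{-1/2}M_1(F).
\end{equation}
\end{lemma}

\begin{proof}
Since $P_tF=P_1P_{t-1}F$ for $t>1$, it suffices to treat $t\le1$. We may also replace $b$ and $F$ by Gaussian mollifications, which does not increase $M_1(b)$, $M_0(F)$, or $M_1(F)$. Indeed, $P_tF$ converges pointwise when we remove first the mollification of $b$, by Gr\"onwall's inequality, and then that of $F$, because $Z_{t,x}$ has a density by Girsanov's theorem. By \eqref{eq:s1}, \eqref{eq:s2}, and the Arzel\`a--Ascoli theorem, the gradients converge locally uniformly, so all four bounds pass to the limit. After mollification, $P_tF$ is smooth with bounded spatial derivatives of each order on $[0,1]\times\R^d$, which justifies the computations below.

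\paragraph{First-order bound}
Synchronous coupling gives $|Z_{s,x}-Z_{s,y}|\le e^s|x-y|$, and hence $|\nabla P_sf|\le e^sP_s|\nabla f|$ for scalar $f$. The usual interpolation argument \cite[Sec.~4.7]{BGL14} then gives
\[
P_t(f^2)-(P_tf)^2=2\int_0^tP_s|\nabla P_{t-s}f|^2\,ds\ge(1-e^{-2t})|\nabla P_tf|^2.
\]
Summing over the coordinates of $F$ yields $(1-e^{-2t})|\nabla P_tF|^2\le P_t|F|^2$, which proves \eqref{eq:s1}.

\paragraph{Second-order bounds}
Fix a unit vector $u$, and put $Y_t=\partial_uP_tF$ and $J_t=(\nabla P_tF)\partial_ub$. Differentiating the backward equation gives $\partial_tY_t=\A Y_t+J_t$, so
\begin{equation}\label{eq:duhamel}
Y_t=P_{t-s}Y_s+\int_s^tP_{t-r}J_r\,dr\qquad\text{for }0\le s\le t.
\end{equation}
Both $|Y_r|$ and $|J_r|$ are at most $\op{\nabla P_rF}$. For $r\in[t/2,t]$, this is at most $Ct^{-1/2}M_0(F)$. Applying \eqref{eq:s1} to each term of \eqref{eq:duhamel} with $s=t/2$, we find
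\[
M_0(\nabla Y_t)\le Ct^{-1/2}(t^{-1/2}+t^{1/2})M_0(F).
\]
Since $\nabla Y_t=\partial_u\nabla P_tF$, this proves \eqref{eq:s2}. The same argument with $s=0$ and the bound $\op{\nabla P_rF}\le eM_1(F)$ proves \eqref{eq:s4}.

\paragraph{Second differences}
The geometric mean of \eqref{eq:s1} and \eqref{eq:s2} shows that $|\nabla P_rV(x)-\nabla P_rV(y)|\le C|x-y|^{1/2}r^{-3/4}M_0(V)$ for bounded $V$ and $r\le1$. Inserting this into \eqref{eq:duhamel} with $s=t/2$ gives
\[
|\nabla Y_t(x)-\nabla Y_t(y)|\le C|x-y|^{1/2}t^{-5/4}M_0(F).
\]
For $v=|v|u$, the second difference in \eqref{eq:s3} equals $\int_0^{|v|}(\nabla Y_t(x+su)-\nabla Y_t(x-su))\,ds$, and \eqref{eq:s3} follows.
\end{proof}

\subsection{Resolvent bounds and uniqueness}

\begin{lemma}[Resolvent bounds]\label{lem:resolvent}
For bounded Borel $F:\R^d\to\R^d$, the field $\Res F=\int_0^\infty e^{-2t}P_tF\,dt$ is $C^1$ and satisfies
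\begin{gather*}
M_0(\Res F)\le\tfrac12M_0(F),\qquad M_0(\nabla\Res F)+M_1^*(\nabla\Res F)\le CM_0(F),\\
M_1(\nabla\Res F)\le C(M_0(F)+M_1(F)).
\end{gather*}
Moreover, for each $V\in C_c^\infty(\R^d;\R^d)$,
\begin{equation}\label{eq:weak}
\E_P\ip{\nabla\Res F}{\nabla V}=\E_P\ip{F-2\Res F}{V}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $M_0(\Res F)$ is immediate. Integrating \eqref{eq:s1} shows that $\Res F\in C^1$ and bounds $M_0(\nabla\Res F)$, which also handles second differences with $|v|\ge1$. For $|v|<1$, use \eqref{eq:s1} when $t\le|v|^2$ and \eqref{eq:s3} otherwise. The second difference of $\nabla\Res F$ is then at most
\[
CM_0(F)\Big(\int_0^{|v|^2}t^{-1/2}\,dt+|v|^{3/2}\int_{|v|^2}^\infty e^{-2t}\min(t,1)^{-5/4}\,dt\Big)\le C|v|M_0(F).
\]
The bound on $M_1(\nabla\Res F)$ follows from \eqref{eq:s4} for $t\le1$ and \eqref{eq:s2} for $t>1$. Finally, Dynkin's formula gives $\Res(2-\A)V=V$. By symmetry of the semigroup, $\E_P\ip{\Res F}{(2-\A)V}=\E_P\ip FV$, and one integration by parts gives \eqref{eq:weak}.
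\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $r:\R^d\to\R$ be continuous with at most linear growth. If $\E_P[r\,(\A f-2f)]=0$ for all $f\in C_c^\infty(\R^d)$, then $r=0$.
\end{lemma}

\begin{proof}
The function $u=rp$ solves $\Delta u=\dv(bu)+2u$ in distributions. Since $b$ is Lipschitz, two applications of interior $L^q$ regularity for the Laplacian show that $u$, and hence $r$, lies in $W^{2,q}_{loc}$ for all $q<\infty$. Then $\Delta r=2r-\ip b{\nabla r}$ is locally H\"older continuous, so $r\in C^2$ and $\A r=2r$.

For large $a$, the function $U(x)=(a+|x|^2)^{3/4}$ satisfies
\[
\A U(x)\le\tfrac32\big(d+|b(0)||x|+|x|^2\big)(a+|x|^2)^{-1/4}<2U(x).
\]
If $r$ were positive somewhere, then $r/U$, which vanishes at infinity, would attain a maximum $\lambda>0$. At that point $r-\lambda U$ has a maximum equal to zero, so $2r=\A r\le\lambda\A U<2\lambda U=2r$, a contradiction. The same argument applies to $-r$.
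\end{proof}

\subsection{Proof of Theorem~\ref{thm:factors}}

Call a Borel field $g_0$ a \emph{flow for $h$} if it is bounded and
\[
\E_P\ip{g_0}{\nabla f}=-\E_P[\bar hf]\qquad\text{for all }f\in C_c^\infty(\R^d).
\]
A bounded $C^1$ solution $g$ of \eqref{eq:stein} is a flow, by integration by parts, and so $\kappa(h)\le M_0(g)$. For the converse, assume that $\kappa(h)<\infty$. We construct a flow, regularize it, check that the result solves \eqref{eq:stein}, and collect the bounds.

\paragraph{Existence of a flow}
This step is the continuous max-flow min-cut duality; compare \cite{Strang83,BB03}. The linear functional $\nabla f\mapsto-\E_P[\bar hf]$ has norm $\kappa(h)$ on the subspace $\{\nabla f:f\in C_c^\infty(\R^d)\}$ of $L^1(P;\R^d)$. By the Hahn--Banach theorem, it is represented by a flow $g_0$ with $M_0(g_0)\le\kappa(h)$.

\paragraph{Regularizing a flow}
Choose Borel versions of $\nabla h$ and of the symmetric matrix $H=\nabla b$ with $|\nabla h|\le M_1(h)$ and $\op H\le1$ everywhere. Given any flow $g_0$ for $h$, consider the equation
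\begin{equation}\label{eq:fixed}
g=\Res F,\qquad F=2g_0-\nabla h+Hg.
\end{equation}
By Lemma~\ref{lem:resolvent}, the map $g\mapsto\Res F$ is a contraction with ratio $1/2$ on bounded Borel fields. So \eqref{eq:fixed} has a unique bounded solution. This solution is $C^1$ with bounded gradient, and
\begin{equation}\label{eq:m0}
M_0(g)\le2M_0(g_0)+M_1(h).
\end{equation}

\paragraph{Solving the Stein equation}
Fix $f\in C_c^\infty(\R^d)$. The function $\A f$ is Lipschitz with compact support, and it satisfies the classical commutation relation $\nabla\A f=\A\nabla f+H\nabla f$ almost everywhere. We integrate by parts twice and then apply \eqref{eq:weak} with $V=\nabla f$:
\begin{align*}
\E_P[\T g\,\A f]&=-\E_P\ip g{\nabla\A f}=\E_P\ip{\nabla g}{\nabla^2f}-\E_P\ip{Hg}{\nabla f}\\
&=\E_P\ip{2g_0-2g-\nabla h}{\nabla f}\\
&=-2\E_P[\bar hf]+2\E_P[f\,\T g]+\E_P[\bar h\,\A f].
\end{align*}
Thus $r=\T g-\bar h$ satisfies $\E_P[r(\A f-2f)]=0$. It is continuous with at most linear growth, so Lemma~\ref{lem:unique} gives $\T g=\bar h$.

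\paragraph{Stein factor bounds}
Regularizing the Hahn--Banach flow gives a solution $g_1$ of \eqref{eq:stein}. By \eqref{eq:m0} and Lemma~\ref{lem:resolvent}, $M_0(g_1)\le2\kappa(h)+M_1(h)$ and $M_0(\nabla g_1)\le CB(h)$. Since $g_1$ is itself a flow, we may regularize again to obtain a solution $g_h=\Res F$ with $F=2g_1-\nabla h+Hg_h$. Now \eqref{eq:m0} gives $M_0(g_h)\le4B(h)$, so $M_0(F)\le CB(h)$, and Lemma~\ref{lem:resolvent} bounds $M_0(\nabla g_h)$ and $M_1^*(\nabla g_h)$ by $CB(h)$. Under the additional hypotheses,
\[
M_1(F)\le2M_1(g_1)+M_1(\nabla h)+L_3M_0(g_h)+M_1(g_h)\le C(1+L_3)B(h)+M_1(\nabla h),
\]
and Lemma~\ref{lem:resolvent} gives the last claim.\qed

\section{Proof of Theorem~\ref{thm:char}}\label{sec:char}

Lemma~\ref{lem:iso} shows that (A1) implies (A2) and that (B1) implies (B2). Lemma~\ref{lem:smooth} gives \eqref{eq:control}, so (A2) implies (A3) and (B2) implies (B3). Three implications remain. In this section constants may depend on $P$.

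\paragraph{(A3) implies (A1)}
We claim that there is $\psi<\infty$ with
\begin{equation}\label{eq:cheeger}
\E_Pf\le\psi\,\E_P|\nabla f|\quad\text{for all bounded Lipschitz $f\ge0$ with }P(f>0)\le\tfrac12.
\end{equation}
Otherwise there are such functions $f_n$ with $\E_Pf_n=1$ and $\E_P|\nabla f_n|\to0$. Let $dQ_n=f_n\,dP$. For $g\in\G$ we have $\E_{Q_n}\T g=-\E_P\ip g{\nabla f_n}$, so $\SD(Q_n)\to0$. Choose a ball $D$ with $P(D)\ge3/4$. Each $f_n$ vanishes on a subset of $D$ of probability at least $1/4$, and $p$ is bounded above and away from zero on $D$. The $L^1$ Poincar\'e inequality for Lebesgue measure on $D$ therefore gives $Q_n(D)\le C\E_P|\nabla f_n|\to0$. This contradicts (A3) and proves \eqref{eq:cheeger}.

If $f\in C_c^\infty(\R^d)$ has median $a$, apply \eqref{eq:cheeger} to $(f-a)_+^2$ and $(f-a)_-^2$. This gives $\E_P(f-a)^2\le2\psi\E_P[|f-a||\nabla f|]$, and so $\Var_Pf\le4\psi^2\E_P|\nabla f|^2$.

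\paragraph{(B3) implies (B4)}
Suppose that $|x_n|\to\infty$ and $|b(x_n)|/|x_n|\to0$. For large $n$, let $Q_n=(1-|x_n|^{-1})P+|x_n|^{-1}\delta_{x_n}$. Then $\SD(Q_n)\le(\sqrt{dL}+|b(x_n)|)/|x_n|\to0$. However, $\E_{Q_n}h-\E_Ph\to1$ for $h(x)=|x|$, so (B3) fails.

\paragraph{(B4) implies (B1)}
This is a form of a known criterion (see, e.g., \cite{Cattiaux05}), and we include the short proof. Let $f\in C_c^\infty(\R^d)$ with $\E_Pf^2=1$, and put $u=f\sqrt p$. Expanding $|\nabla f+fb/2|^2$ and integrating the cross term by parts gives
\begin{equation}\label{eq:ground}
\int|\nabla u|^2+\tfrac14\E_P[f^2|b|^2]=\E_P|\nabla f|^2-\tfrac12\E_P[f^2\dv b]\le\E_P|\nabla f|^2+\tfrac12dL.
\end{equation}
By (B4) and the Lipschitz bound on $b$, both $|x|^2$ and $-\log p(x)$ are at most $C(1+|b(x)|^2)$. The Euclidean log-Sobolev inequality implies $\int u^2\log u^2\le\int|\nabla u|^2$. Hence
\[
\Ent_P(f^2)=\int u^2\log u^2-\E_P[f^2\log p]\le C(\E_P|\nabla f|^2+1),
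\]
which is a defective log-Sobolev inequality. Moreover, \eqref{eq:ground} bounds $\int|x|^2f^2\,dP$ by $C(\E_P|\nabla f|^2+1)$. With Rellich's theorem, this shows that $H^1(P)$ embeds compactly in $L^2(P)$, so $P$ satisfies a Poincar\'e inequality. Together the two inequalities imply (B1) \cite[Sec.~5.1]{BGL14}.\qed

\section{Proof of Theorem~\ref{thm:log}}\label{sec:log}

We perturb $P$ by a function that correlates strongly with one Lipschitz function but only weakly with the divergence of any field having bounded second derivatives.

\subsection{An oscillation lemma}

The lemma below is a quantitative non-inequality in the sense of Ornstein \cite{Ornstein62}. One order lower, Ornstein's theorem shows that $\dv g=f$ may have no Lipschitz solution for bounded $f$ \cite{McMullen98,BB03}. Our construction borrows from the proofs of such results by laminates \cite{CFM05} and by Riesz products \cite{KW14}.

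\begin{lemma}[Oscillation lemma]\label{lem:osc}
Let $D$ be the open unit ball of $\R^d$, $d\ge2$. There is $C=C(d)$ such that, for every integer $N\ge1$, some $\varphi\in C_c^\infty(D)$ and $f\in C^\infty(\R^d)$ satisfy
\begin{itemize}
\item[\rm(a)] $M_0(\varphi)\le(CN)^{CN}$;
\item[\rm(b)] $|\int\varphi\dv g|\le C$ for every field $g$ whose gradient is $1$-Lipschitz on $D$;
\item[\rm(c)] $M_0(f)+M_1(f)\le C$ and $\int\varphi f\ge N/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix smooth $1$-periodic functions $\rho,\eta,\sigma$ on $\R$ such that $\rho\ge0$ has mean one, $0\le\eta\le1$, $\eta=1$ on the support of $\rho$, and $\sigma'=1$ on the support of $\eta$. Let $\psi$ be a periodic primitive of $\rho-1$. Let $\xi_1,\xi_2,\dots$ run cyclically through
\[
e_1+e_2,\qquad-e_1,\qquad-e_2,
\]
and let $J=\{1,4,\dots,3N-2\}$ index the occurrences of $e_1+e_2$. Put $R=AN$, where $A\ge2$ is a large constant, and $\theta_j(x)=R^j\ip{\xi_j}x$. Starting from a probability density $\mu_0\in C_c^\infty(D)$ and from $\chi_0=1$, define for $1\le j\le3N$
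\[
\mu_j=\mu_{j-1}\,\rho(\theta_j),\qquad\chi_j=\chi_{j-1}\,\eta(\theta_j),\qquad\nu_j=\mu_j-\mu_{j-1}.
\]
We take
\[
\varphi=-\sum_{j\in J}\partial_1\nu_j\qquad\text{and}\qquad f=\sum_{j=1}^{3N}R^{-j}\chi_{j-1}\,\sigma(\theta_j).
\]
Once $A$ is fixed, (a) follows from the product rule. The constants in the rest of the proof do not depend on $A$ or $N$.

\paragraph{Mass and gradient bounds}
The function $u_j=R^{-j}\mu_{j-1}\psi(\theta_j)\in C_c^\infty(D)$ satisfies
\begin{equation}\label{eq:pot}
\nabla u_j=\nu_j\xi_j+r_j,\qquad r_j=R^{-j}\psi(\theta_j)\nabla\mu_{j-1}.
\end{equation}
Let $m_j=\int\mu_j$ and $A_0=\max(\|\nabla\mu_0\|_{L^1},6M_0(\rho'))$. We claim that, for large $A$,
\begin{equation}\label{eq:ind}
\|\nabla\mu_j\|_{L^1}\le A_0R^j\qquad\text{and}\qquad|m_j-1|\le\frac j{6N}\qquad\text{for }0\le j\le3N.
\end{equation}
This is clear for $j=0$. If it holds for $j-1$, then $\|r_j\|_{L^1}\le A_0M_0(\psi)/R$. Integrating \eqref{eq:pot} gives $|m_j-m_{j-1}|\le\|r_j\|_{L^1}\le1/(6N)$ for large $A$. Also, since $m_{j-1}\le3/2$,
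\[
\|\nabla\mu_j\|_{L^1}\le M_0(\rho)A_0R^{j-1}+\tfrac32\sqrt2\,M_0(\rho')R^j\le A_0R^j
\]
once $R\ge2M_0(\rho)$. This proves \eqref{eq:ind}, and with it $\|r_j\|_{L^1}\le C/R$ for all $j$.

\paragraph{Testing against divergences}
Let $F$ be a smooth function and $v$ a unit vector orthogonal to $\xi_j$. Two integrations by parts give $\int\partial_{\xi_j}u_j\,\partial_vF=\int\partial_vu_j\,\partial_{\xi_j}F$. By \eqref{eq:pot}, $\partial_{\xi_j}u_j=|\xi_j|^2\nu_j+\ip{\xi_j}{r_j}$ and $\partial_vu_j=\ip v{r_j}$. Therefore
\begin{equation}\label{eq:trans}
\Big|\int\nu_j\,\partial_vF\Big|\le\frac CR\sup_{\operatorname{supp}\mu_0}|\nabla F|.
\end{equation}
In proving (b) we may assume, by mollification, that $g$ is smooth with second partial derivatives bounded by one on the support of $\mu_0$. Put $E=\partial_1\partial_2(g_1+g_2)$. Each term of
\[
\partial_1\dv g-E=(\partial_1-\partial_2)\partial_1g_1+\sum_{i\ge3}\partial_i\partial_1g_i
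\]
is a derivative in a direction orthogonal to $e_1+e_2$. So \eqref{eq:trans} gives $\int\nu_j\,\partial_1\dv g=\int\nu_jE+O(1/R)$ for $j\in J$. For $j\notin J$, one of $e_1,e_2$ is orthogonal to $\xi_j$, and \eqref{eq:trans} gives $\int\nu_jE=O(1/R)$. The sum over $J$ can thus be completed to a telescoping sum:
\[
\int\varphi\dv g=\sum_{j\in J}\int\nu_j\,\partial_1\dv g=\sum_{j=1}^{3N}\int\nu_jE+O(N/R)=\int(\mu_{3N}-\mu_0)E+O(1).
\]
The functions $\mu_0$ and $\mu_{3N}$ are nonnegative with mass at most $3/2$, and (b) follows.

\paragraph{Lipschitz continuity of $f$}
Clearly $M_0(f)\le C$. Since $|\nabla\chi_{j-1}|\le CR^{j-1}$,
\[
\nabla f=\sum_{j=1}^{3N}\chi_{j-1}\sigma'(\theta_j)\xi_j+O(N/R).
\]
Fix $x$, and let $\ell$ be the first index with $\sigma'(\theta_\ell(x))\ne1$, or $\ell=3N+1$ if there is none. If $\ell\le3N$, then $\eta(\theta_\ell(x))=0$, so the terms with $j>\ell$ vanish, and the term $j=\ell$ is bounded. The remaining sum $\sum_{j<\ell}\chi_{j-1}(x)\xi_j$ is bounded by summation by parts, because $\chi_j(x)\in[0,1]$ is nonincreasing in $j$ and the partial sums of the $\xi_j$ are bounded. Hence $M_1(f)\le C$.

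\paragraph{Testing against $f$}
Let $f_j$ be the sum of the first $j$ terms of $f$. On the open set $\{\mu_j>0\}$ we have $\chi_i=1$ and $\sigma'(\theta_i)=1$ for all $1\le i\le j$. There $\nabla f_j=\xi_1+\dots+\xi_j$, so $\partial_1f_j$ equals one if $j\in J$ and zero otherwise. By \eqref{eq:ind},
\[
\Big|\int\mu_j\,\partial_1(f-f_j)\Big|\le\|\nabla\mu_j\|_{L^1}M_0(f-f_j)\le\frac CR\qquad\text{for }0\le j\le3N.
\]
For large $A$ we conclude that
\[
\int\varphi f=\sum_{j\in J}\int(\mu_j-\mu_{j-1})\,\partial_1f\ge\sum_{j\in J}\Big(m_j-\frac CR\Big)\ge\frac N4.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}

Constants may now depend on $P$ and $L$. For small $\delta>0$, let $N$ be the largest integer with $2\delta(CN)^{CN}\le1$, where $C$ is the constant of Lemma~\ref{lem:osc}. Then $N\ge c\log(1/\delta)/\log\log(1/\delta)$. With $\varphi$ and $f$ as in that lemma, $dQ'=(1+\delta(\varphi-\E_P\varphi))\,dP$ defines a probability measure.

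For $g\in\G$, the gradient of $pg$ is $C$-Lipschitz on $D$. Since $\E_P\T g=0$, property (b) gives
\[
|\E_{Q'}\T g|=\delta\Big|\int\varphi\dv(pg)\Big|\le C\delta.
\]
So $\SD(Q')\le C_1\delta$ for a constant $C_1$. Next, fix $\zeta\in C_c^\infty(\R^d)$ equal to one on $D$, and a probability density $\tilde\zeta\in C_c^\infty(\R^d)$ vanishing on $D$. The function $h=(\zeta f-\tilde\zeta\int\zeta f)/p$ has $\E_Ph=0$ and $M_0(h)+M_1(h)\le C$. By (c), $\E_{Q'}h=\delta\int\varphi f\ge\delta N/4$, and hence $d_\BL(Q',P)\ge c\delta N$.

Take $\delta=s/(2C_1)$. By the law of large numbers and \eqref{eq:cont}, the empirical measures $Q_n$ of an i.i.d.\ sample from $Q'$ almost surely satisfy $\SD(Q_n)\to\SD(Q')\le s/2$ and $d_\BL(Q_n,P)\to d_\BL(Q',P)$. For large $n$, $Q=Q_n$ has the required properties.\qed

\section{Proof of Theorem~\ref{thm:ksd}}\label{sec:ksd}

In this section constants may depend on $P$ and $m$. Since $d_\BL\le d_\W$, the lower bound is needed only for $d_\BL$.

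\paragraph{Upper bound}
Let $h$ belong to $\BL$, or to $\W$ in the log-Sobolev case, so that $B(h)\le C$ by Lemma~\ref{lem:iso}. Let $g=g_h$, $g_\eps$, and $g^*$ be as in the proof of Lemma~\ref{lem:smooth}. For general $L$, the bounds \eqref{eq:loghess} and \eqref{eq:master} hold with constants depending on $L$. The function $1/w$ and all its derivatives are square integrable, so every smooth field $F$ satisfies
\[
\|F/w\|_{H^m}\le C\max_{|a|\le m}M_0(\partial^aF).
\]
The field $g^*$ has bounded derivatives of every order, and thus $|\E_Q\T g^*|\le C\SD_k(Q)$.

For a multi-index with $3\le|a|\le m$, write $\partial^ag_\eps=\partial^{a''}\gamma*\partial^{a'}\gamma*\partial_ig$, where $\gamma$ is the $N(0,\eps^2I/2)$ density, $|a'|=2$, and $|a''|=|a|-3$. The function $\partial^{a'}\gamma$ is even with integral zero, so the Zygmund bound gives $M_0(\partial^{a'}\gamma*\partial_ig)\le C/\eps$. Hence $M_0(\partial^ag_\eps)\le C\eps^{2-|a|}$. Together with \eqref{eq:loghess} and $m\ge3$, this gives $\|g_\eps/w\|_{H^m}\le C\eps^{2-m}$. If $\SD_k(Q)\le s\le1$, then \eqref{eq:master} yields $|\E_Q\bar h|\le C(\eps^{2-m}s+\eps)$. Take $\eps=s^{1/(m-1)}$.

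\paragraph{Lower bound}
Divide $[0,1]^d$ into $n^d$ closed cubes $I$ of side $\eps=1/n$. By Carath\'eodory's theorem, each $I$ carries a positive measure with at most $C$ atoms that has the same integrals as $P|_I$ against $1$ and against $\T q$ for all polynomial fields $q$ of degree less than $m$. Let $Q$ be obtained from $P$ by making this replacement on every cube.

Suppose that $\|g/w\|_{H^m}\le1$. Since $m>1+d/2$, Sobolev embedding gives $g\in C^1$ with $|g|+|\nabla g|\le Cw$. As $P$ has moments of all orders, $\E_P\T g=0$. The Bramble--Hilbert lemma and Sobolev embedding provide polynomial fields $q_I$ of degree less than $m$ with
\[
\sup_I\big(|g-q_I|+|\nabla g-\nabla q_I|\big)\le C\eps^{m-1-d/2}\|g\|_{H^m(I)}.
\]
The functions $b$, $p$, and the derivatives of $w$ are bounded on $[0,1]^d$. By the Cauchy--Schwarz inequality,
\[
|\E_Q\T g|\le C\sum_I\eps^d\,\eps^{m-1-d/2}\|g\|_{H^m(I)}\le C\eps^{m-1}\|g\|_{H^m((0,1)^d)}\le C_2\eps^{m-1}
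\]
for a constant $C_2$. Thus $\SD_k(Q)\le C_2\eps^{m-1}$.

Let $h(x)$ be the distance from $x$ to the union of the atoms and the complement of $(0,1)^d$. Then $h\in\BL$ and $\E_Qh=0$. There are at most $C\eps^{-d}$ atoms, so for small $c$ we have $h\ge c\eps$ on at least half of the volume of $[1/4,3/4]^d$. Therefore $d_\BL(Q,P)\ge\E_Ph\ge c\eps$. Choosing the least $n$ with $C_2n^{1-m}\le s$ completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BGL14} D.~Bakry, I.~Gentil, and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BL96} D.~Bakry and M.~Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996), 259--281.

\bibitem{BK26} K.~Balasubramanian and S.~Kasiviswanathan, \emph{A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures}, arXiv:2610.07728 (2026).

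\bibitem{Barbour90} A.~D. Barbour, \emph{Stein's method for diffusion approximations}, Probab. Theory Related Fields \textbf{84} (1990), 297--322.

\bibitem{BSGM24} A.~Barp, C.-J. Simon-Gabriel, M.~Girolami, and L.~Mackey, \emph{Targeted separation and convergence with kernel discrepancies}, J. Mach. Learn. Res. \textbf{25} (2024).

\bibitem{Bobkov99} S.~G. Bobkov, \emph{Isoperimetric and analytic inequalities for log-concave probability measures}, Ann. Probab. \textbf{27} (1999), 1903--1921.

\bibitem{BB03} J.~Bourgain and H.~Brezis, \emph{On the equation $\dv Y=f$ and application to control of phases}, J. Amer. Math. Soc. \textbf{16} (2003), 393--426.

\bibitem{Cattiaux05} P.~Cattiaux, \emph{Hypercontractivity for perturbed diffusion semigroups}, Ann. Fac. Sci. Toulouse Math. \textbf{14} (2005), 609--628.

\bibitem{CS11} S.~Chatterjee and Q.-M. Shao, \emph{Nonnormal approximation by Stein's method of exchangeable pairs with application to the Curie--Weiss model}, Ann. Appl. Probab. \textbf{21} (2011), 464--483.

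\bibitem{CGS11} L.~H.~Y. Chen, L.~Goldstein, and Q.-M. Shao, \emph{Normal approximation by Stein's method}, Springer, 2011.

\bibitem{CFM05} S.~Conti, D.~Faraco, and F.~Maggi, \emph{A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions}, Arch. Ration. Mech. Anal. \textbf{175} (2005), 287--300.

\bibitem{CFP19} T.~A. Courtade, M.~Fathi, and A.~Pananjady, \emph{Existence of Stein kernels under a spectral gap, and discrepancy bounds}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{55} (2019), 777--790.

\bibitem{EMS18} M.~A. Erdogdu, L.~Mackey, and O.~Shamir, \emph{Global non-convex optimization with discretized diffusions}, Advances in Neural Information Processing Systems 31, 2018.

\bibitem{FSX19} X.~Fang, Q.-M. Shao, and L.~Xu, \emph{Multivariate approximations in Wasserstein distance by Stein's method and Bismut's formula}, Probab. Theory Related Fields \textbf{174} (2019), 945--979.

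\bibitem{GMS18} T.~Gallou\"et, G.~Mijoule, and Y.~Swan, \emph{Regularity of solutions of the Stein equation and rates in the multivariate central limit theorem}, arXiv:1805.01720 (2018).

\bibitem{GDVM19} J.~Gorham, A.~B. Duncan, S.~J. Vollmer, and L.~Mackey, \emph{Measuring sample quality with diffusions}, Ann. Appl. Probab. \textbf{29} (2019), 2884--2928.

\bibitem{GM15} J.~Gorham and L.~Mackey, \emph{Measuring sample quality with Stein's method}, Advances in Neural Information Processing Systems 28, 2015, pp.~226--234.

\bibitem{GM17} J.~Gorham and L.~Mackey, \emph{Measuring sample quality with kernels}, Proceedings of the 34th International Conference on Machine Learning, 2017, pp.~1292--1301.

\bibitem{Gotze91} F.~G\"otze, \emph{On the rate of convergence in the multivariate CLT}, Ann. Probab. \textbf{19} (1991), 724--739.

\bibitem{KBGM} H.~Kanagawa, A.~Barp, A.~Gretton, and L.~Mackey, \emph{Controlling moments with kernel Stein discrepancies}, arXiv:2211.05408.

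\bibitem{KW14} K.~Kazaniecki and M.~Wojciechowski, \emph{Ornstein's non-inequalities Riesz product approach}, arXiv:1406.7319 (2014).

\bibitem{Ledoux94} M.~Ledoux, \emph{A simple analytic proof of an inequality by P.~Buser}, Proc. Amer. Math. Soc. \textbf{121} (1994), 951--959.

\bibitem{Ledoux04} M.~Ledoux, \emph{Spectral gap, logarithmic Sobolev constant, and geometric bounds}, Surveys in Differential Geometry IX, International Press, 2004, pp.~219--240.

\bibitem{MG16} L.~Mackey and J.~Gorham, \emph{Multivariate Stein factors for a class of strongly log-concave distributions}, Electron. Commun. Probab. \textbf{21} (2016), no.~56.

\bibitem{McMullen98} C.~T. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. \textbf{8} (1998), 304--314.

\bibitem{MRRS23} G.~Mijoule, M.~Rai\v c, G.~Reinert, and Y.~Swan, \emph{Stein's density method for multivariate continuous distributions}, Electron. J. Probab. \textbf{28} (2023).

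\bibitem{OpenAI26} OpenAI, \emph{A dimension-free logarithmic Sobolev inequality for subgaussian log-concave measures}, preprint, \texttt{github.com/openai/math} (2026).

\bibitem{Ornstein62} D.~Ornstein, \emph{A non-inequality for differential operators in the $L_1$ norm}, Arch. Ration. Mech. Anal. \textbf{11} (1962), 40--49.

\bibitem{Raic04} M.~Rai\v c, \emph{A multivariate CLT for decomposable random vectors with finite second moments}, J. Theoret. Probab. \textbf{17} (2004), 573--603.

\bibitem{Stein72} C.~Stein, \emph{A bound for the error in the normal approximation to the distribution of a sum of dependent random variables}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol.~II, 1972, pp.~583--602.

\bibitem{Strang83} G.~Strang, \emph{Maximal flow through a domain}, Math. Programming \textbf{26} (1983), 123--143.

\end{thebibliography}

\end{document}
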